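\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\q}{\mathfrak{q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gr}{\mathfrak{r}}
\newcommand{\gD}{\mathfrak{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\Fam}{\Pi_{\q}^{\bk}}
\newcommand{\sumh}{\sideset{}{^h}\sum}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\res}{\operatorname*{res}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}

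\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcounter{rem}
\newcommand{\rem}{\medskip\noindent\refstepcounter{rem}\textbf{Remark \therem.} }
\newenvironment{proof}[1][Proof]{\noindent\textsc{#1}: }{\hfill$\blacksquare$\medskip}

\title{A short proof of non-vanishing at the central point\\ for $L$-functions of Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Trotabas proved that, among the Hilbert newforms of fixed even weight and large prime level, asymptotically at least $1/4$ have a non-zero central $L$-value and at least $7/16$ have a simple central zero. We give a short proof of both statements, in natural density, for every totally real field and every even weight, including $2$. We keep the mollifier method but use no trace formula, no Kloosterman sums and no zero-density estimate. The orthogonality of Hecke eigenvalues comes from the geometry of the cusp and the spectral gap. All the moments come from one Euler product. The harmonic weights are removed by an elementary recursion.

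\textbf{MSC:} 11F41, 11F67, 11F70, 11M41.
\end{abstract}

\tableofcontents

\section{Introduction and results}

Fix a totally real field $F$ of degree $d$, with ring of integers $\cO$, different $\gD$ and adele ring $\A$. Fix also even integers $k_v\ge2$, one for each real place $v$, and write $\bk=(k_v)$. For a prime ideal $\q$ of norm $Q$, let $\Fam$ be the set of cuspidal automorphic representations $\pi$ of $\mathrm{PGL}_2(\A)$ of conductor $\q$ such that each real component $\pi_v$ is the discrete series of lowest weight $k_v$. This finite set parametrizes the Hilbert newforms of weight $\bk$ and level $\q$.

Write $L(s,\pi_f)=\sum_\n\lambda_\pi(\n)N\n^{-s}$ for the finite part of the $L$-function. The completed function
\[
\Lambda(s,\pi)=\big(Q\,(N\gD)^2\big)^{s/2}\prod_{v\mid\infty}(2\pi)^{-s}\,\Gamma\Big(s+\frac{k_v-1}{2}\Big)\cdot L(s,\pi_f)
\]
is entire and bounded in vertical strips, and $\Lambda(s,\pi)=\varepsilon_\pi\Lambda(1-s,\pi)$ with $\varepsilon_\pi=\pm1$. We reprove the two main results of Trotabas \cite{Tr}. All limits are taken over prime ideals $\q$.

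\begin{theorem}\label{th1}
For every $F$ and $\bk$ as above,
\[
\liminf_{Q\to\infty}\frac{|\{\pi\in\Fam:\ L(1/2,\pi_f)\neq0\}|}{|\Fam|}\ge\frac14 .
\]
\end{theorem}

\begin{theorem}\label{th2}
For every $F$ and $\bk$ as above,
\[
\liminf_{Q\to\infty}\frac{|\{\pi\in\Fam:\ \varepsilon_\pi=-1,\ L'(1/2,\pi_f)\neq0\}|}{|\Fam|}\ge\frac7{16}.
\]
\end{theorem}

\rem Over $\mathbb Q$, these constants are due to Iwaniec and Sarnak \cite{IS} and to Kowalski, Michel and VanderKam \cite{KMV}. For general $F$, Trotabas establishes a Petersson formula and estimates its Kloosterman terms. He then passes to natural density by proving a zero-density theorem for symmetric squares and computing the moments a second time. Wei, Yang and Zhao \cite{WYZ} obtained Theorem~\ref{th1} for $k_v\ge4$ from a regularized relative trace formula, together with results uniform in the weight. They remove the harmonic weights by the method of Kowalski and Michel \cite{KM}.

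\medskip
Let $\mathcal N_0$ and $\mathcal N_1$ be the sets counted in the two theorems, and put $\varrho_0=1/4$, $\varrho_1=7/16$. We begin with harmonic averages $\sum^h$, in which $\pi$ has weight inversely proportional to the square of its Petersson norm (see (\ref{weight})). If $\Phi(\pi)$ is a function of finitely many eigenvalues $\lambda_\pi(\p)\in[-2,2]$, we write $\E\Phi$ for its mean when these are replaced by independent Sato--Tate variables.

\begin{theorem}\label{th3}
Let $\Phi\ge0$ be a fixed continuous function of finitely many Hecke eigenvalues. For $j=0,1$,
\[
\liminf_{Q\to\infty}\ \sumh_{\pi}\Phi(\pi)\one_{\mathcal N_j}(\pi)\ge\varrho_j\,\E\Phi .
\]
\end{theorem}

The factor $\Phi$ adds almost nothing to the proof, and it spares us a second computation of moments. Indeed, the natural average is the harmonic average weighted by $L(1,\mathrm{sym}^2\pi_f)$, and we shall see that this weight is close in mean to a fixed $\Phi$.

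Theorem~\ref{th3} is proved with a mollifier. Put $\ell=\frac12\log Q$ and
\begin{equation}\label{xi}
\xi_\pi(s)=e^s\,\gamma(s/\ell)\,L(\tfrac12+s/\ell,\pi_f),\qquad
\gamma(s)=(N\gD)^s\prod_{v\mid\infty}\frac{\Gamma(s+k_v/2)}{(2\pi)^s\,\Gamma(k_v/2)} .
\end{equation}
Then $\xi_\pi(-s)=\varepsilon_\pi\xi_\pi(s)$, and so $\pi\in\mathcal N_j$ if and only if $\xi_\pi^{(j)}(0)\ne0$. Write $L(s,\pi_f)^{-1}=\sum_\m\mu_\pi(\m)N\m^{-s}$. For a real function $H\in C_c^\infty((-\infty,1))$, set
\begin{equation}\label{moll}
M(\pi)=-2\sum_\m\frac{\mu_\pi(\m)}{\sqrt{N\m}}\,H'\Big(\frac{\log N\m}{\ell}\Big).
\end{equation}

\begin{proposition}\label{moments}
Let $j\in\{0,1\}$ and $m_j=\int_0^1(1+u)^jH''(u)\,du$. If $\Phi$ is a fixed real polynomial in finitely many Hecke eigenvalues, then as $Q\to\infty$,
\begin{align}
\sumh_\pi\Phi(\pi)\,\xi_\pi^{(j)}(0)M(\pi)&\longrightarrow m_j\,\E\Phi,\label{mom1}\\
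\sumh_\pi\Phi(\pi)\,\big(\xi_\pi^{(j)}(0)M(\pi)\big)^2&\longrightarrow 2\Big(m_j^2+\frac1{2j+1}\int_0^1H''(u)^2\,du\Big)\E\Phi.\label{mom2}
\end{align}
\end{proposition}

The following estimates take the place of a trace formula. Here $\alpha$ and $\beta$ are finitely supported real sequences indexed by ideals, $\alpha(\pi)$ stands for $\sum_\n\alpha_\n\lambda_\pi(\n)$, and $\|\cdot\|$ is the $\ell^2$-norm.

\begin{theorem}\label{th4}
\emph{(a)} If $\alpha$ is supported on $N\n\le X$, then
\[
\sumh_\pi\alpha(\pi)^2\ll(1+X/Q)\|\alpha\|^2 .
\]
\emph{(b)} Fix $0<\delta<1/(4d)$. If $\alpha$ is supported on $N\n\le Q^{1+\delta}$ and $\beta$ on $N\n\le Q^{1-4d\delta}$, then
\[
\sumh_\pi\alpha(\pi)\beta(\pi)=\sum_\n\alpha_\n\beta_\n+O\big(Q^{-\delta/2}\|\alpha\|\|\beta\|\big).
\]
\end{theorem}

Part (a) is the large sieve inequality of \cite{Tr}, which goes back to \cite{DI} over $\mathbb Q$; we reprove it. For (b), we cut off a holomorphic Fourier series so that it lives in the part of the cusp that embeds in the modular variety. There its inner products can be computed exactly. The cut-off damages holomorphy only slightly, so the spectral gap forces the result to be close to a holomorphic cusp form.

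\rem Several ideas are borrowed. The plan of the mollifier method is that of \cite{IS,KMV,Tr}. Duke \cite{Du} proved a large sieve inequality without Kloosterman sums, and the device of raising the level is Iwaniec's. Kowalski, Saha and Tsimerman \cite{KST} gave a soft proof of orthogonality for fixed indices. Correcting a cut-off holomorphic section is the peak section method of H\"ormander and Tian \cite{Ti}; see \cite{Zh} for cusps. Conrey and Snaith \cite{CS} compute mollified moments from averages of ratios, which we use only in the Sato--Tate model, where no conjecture is involved. Our treatment of smooth cut-offs follows \cite[Lemma 4.1]{Po}. Shortening $L(1,\mathrm{sym}^2\pi_f)$ on average is the idea of \cite{KM}. The identity behind our recursion is the one Wirsing \cite{Wi} used for multiplicative functions, and the small gain it gives is in the spirit of weak subconvexity \cite{So}.

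\medskip\noindent\textbf{Organization of the paper}\\
Section~\ref{s2} sets up notation and lists the general results we quote. No result of \cite{Tr} or \cite{WYZ} is used. Section~\ref{s3} proves Theorem~\ref{th4}, Section~\ref{s4} proves Proposition~\ref{moments}, and Section~\ref{s5} deduces Theorem~\ref{th3}. Theorems~\ref{th1} and~\ref{th2} follow in Section~\ref{s6}.

\section{Notation and background}\label{s2}

Sums over ideals run over non-zero integral ideals, and $\p$ is always prime. We write $\tau$, $\mu$, $\Lambda_F$ for the divisor, M\"obius and von Mangoldt functions of $F$. The symbol $\int_{(c)}$ means $\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}$. We assume $Q$ large. Implied constants may depend on $F$, $\bk$, an arbitrary $\epsilon>0$ and the fixed auxiliary data, but never on $\q$ or $\pi$.

\subsection{Groups and measures}

Let $\sG=\mathrm{PGL}_2$, with upper triangular subgroup $\sB$ and unipotent radical $\sN$. Put $n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $a(y)=\left(\begin{smallmatrix}y&0\\0&1\end{smallmatrix}\right)$. Let $K_\infty=\mathrm{PSO}_2(\R)^d$, and let $K_0(\gr)\subset\sG(\widehat\cO)$ be the subgroup whose lower left entry is divisible by the ideal $\gr$. On $K_\infty K_0(\gr)$ we have the character $e_{\bk}(\kappa)=\prod_{v\mid\infty}e^{ik_v\theta_v}$, where $\kappa_v=\left(\begin{smallmatrix}\cos\theta_v&\sin\theta_v\\-\sin\theta_v&\cos\theta_v\end{smallmatrix}\right)$.

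Give $F\backslash\A$ volume $1$. Let $d^\times y$ be the measure on $\A^\times$ that is $dy_v/|y_v|$ at the real places and gives $\widehat\cO^\times$ volume $N\gD$. We normalize a Haar measure $d_\gr g$ on $\sG(\A)$ by requiring
\begin{equation}\label{haar}
\int_{\sB(\A)K_\infty K_0(\gr)}f(g)\,d_\gr g=\int_{\A^\times}\int_{\A}f(n(x)a(y))\,dx\,\frac{d^\times y}{|y|}
\end{equation}
for right $K_\infty K_0(\gr)$-invariant $f$. If $\gr\mid\gr'$, then $d_{\gr'}g=[K_0(\gr):K_0(\gr')]\,d_\gr g$. The inner product of $L^2(\sG(F)\backslash\sG(\A),d_\gr g)$ is written $\langle\cdot,\cdot\rangle_\gr$, and we omit the subscript when $\gr=\q$.

\subsection{Hilbert modular forms}

Functions on $(0,\infty)^d$ are extended by zero to $(\R^\times)^d$. We put
\[
(V,V')=\int V(y)V'(y)\prod_v\frac{dy_v}{y_v^2},\qquad W(y)=\prod_vy_v^{k_v/2}e^{-2\pi y_v}.
\]
Since $k_v\ge2$, the integral $(W,W)$ is finite.

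Let $\mathcal H$ be the space of holomorphic cusp forms of weight $\bk$ and level $\q$. It consists of the vectors that transform by $e_{\bk}$ under $K_\infty K_0(\q)$, in the sum of the cuspidal representations whose real components are the discrete series of lowest weights $k_v$. Let $\psi$ be the standard character of $F\backslash\A$, with $\psi_v(x)=e^{2\pi ix}$ at real places. For $y\in\A^\times$, let $\n_y$ be the fractional ideal $y_f\gD$. The Fourier coefficients of $\varphi\in\mathcal H$ are defined by
\begin{equation}\label{fourier}
\int_{F\backslash\A}\varphi(n(x)a(y))\overline{\psi(x)}\,dx=W(y_\infty)\frac{\lambda_\varphi(\n_y)}{\sqrt{N\n_y}},
\end{equation}
and they vanish at non-integral ideals.

Each $\pi\in\Fam$ contains a newform $\varphi_\pi$ with $\lambda_{\varphi_\pi}=\lambda_\pi$. By newform theory \cite{Ca}, $\mathcal H$ is the orthogonal sum of the lines $\mathbb C\varphi_\pi$ and of one plane for each of the finitely many representations $\sigma$ of weight $\bk$ and conductor $\cO$. This plane is spanned by $\varphi_\sigma$ and by $\varphi'_\sigma(g)=\varphi_\sigma(g\,a(\varpi_\q^{-1}))$, where $\varpi_\q$ is a uniformizer at $\q$. The harmonic average is
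\begin{equation}\label{weight}
\sumh_\pi X(\pi)=\sum_{\pi\in\Fam}\frac{(W,W)}{\|\varphi_\pi\|^2}\,X(\pi).
\end{equation}

\subsection{Quoted results}\label{quoted}

We use the spectral decomposition of $L^2(\sG(F)\backslash\sG(\A))$, the pole of $\zeta_F$ at $1$, and Chebyshev's estimate
\begin{equation}\label{cheb}
\sum_{X<N\n\le2X}\frac{\Lambda_F(\n)}{N\n}\ll1.
\end{equation}
We also use the following three standard facts.

\medskip\noindent$\bullet$ \textbf{The Ramanujan bound} \cite{Bl}. A newform of weight $\bk$ satisfies $|\lambda_\pi(\n)|\le\tau(\n)$. For $\pi\in\Fam$, the component at $\q$ is special, so $\lambda_\pi(\q^m)=\lambda_\pi(\q)^m$ and $\lambda_\pi(\q)^2=1/Q$.

\medskip\noindent$\bullet$ \textbf{The spectral gap} \cite{GJ}; see \cite{BB} for a stronger bound. Normalize the Casimir eigenvalue $\nu$ so that it equals $\frac l2(1-\frac l2)$ on the discrete series of lowest weight $l$. If a real component of a cuspidal representation of $\sG(\A)$ is not in the discrete series, then it has $\nu\ge3/16$.

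\medskip\noindent$\bullet$ \textbf{The symmetric square.} For $\pi\in\Fam$, put
\[
D_\pi(s)=\sum_\n\frac{\lambda_\pi(\n^2)}{N\n^s}=\frac{L(s,\mathrm{sym}^2\pi_f)}{\zeta_F(2s)(1-Q^{-2s})}.
\]
As $\pi_\q$ is special, $\pi$ is not dihedral. Hence $L(s,\mathrm{sym}^2\pi_f)$ is entire, and it has a functional equation of conductor $\q^2$ \cite{GJ}. So $D_\pi$ is holomorphic for $\Re s\ge3/4$, where the convexity bound gives
\begin{equation}\label{convex}
D_\pi(s)\ll Q^{1/4+\epsilon}|s|^{O(1)}.
\end{equation}
The Rankin--Selberg method \cite[\S4]{Sh} gives
\begin{equation}\label{norm}
\|\varphi_\pi\|^2=c\,D_\pi(1),
\end{equation}
where $c>0$ depends only on $F$, $\bk$ and $\q$.

\subsection{The Sato--Tate model}

Let $\Omega=\prod_\p[-2,2]$, with the product of the Sato--Tate measures, and let $\E$ denote expectation on $\Omega$. For $x\in\Omega$ and $\Re s>1$, define
\[
L(s,x)=\prod_\p\big(1-x_\p N\p^{-s}+N\p^{-2s}\big)^{-1}=\sum_\n\frac{U_\n(x)}{N\n^s}.
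\]
The $U_\n$ are products of Chebyshev polynomials. They are orthonormal, and they satisfy
\begin{equation}\label{hecke}
|U_\n|\le\tau(\n),\qquad U_\m U_\n=\sum_{\ga\mid(\m,\n)}U_{\m\n\ga^{-2}} .
\end{equation}
Let $\cP(X)$ be the real span of the $U_\n$ with $N\n\le X$, and put $\|A\|=(\E A^2)^{1/2}$. By (\ref{hecke}), $\cP(X)\cP(Y)\subset\cP(XY)$.

We evaluate functions on $\Omega$ at $\pi\in\Fam$ by setting $x_\p=\lambda_\pi(\p)$ for every $\p$, including $\q$. Then
\begin{equation}\label{agree}
U_\n(\pi)=\lambda_\pi(\n)\qquad\text{if }N\n<Q^2,
\end{equation}
because such an $\n$ is not divisible by $\q^2$. The ramified prime will therefore need no separate treatment in the moments.

\section{Orthogonality of Hecke eigenvalues}\label{s3}

\subsection{Poincar\'e series with compact support}

Let $V\in C_c^\infty((0,\infty)^d)$ be real, and let $\alpha$ be a finitely supported real sequence on the integral ideals. Define a function on $\sG(\A)$ by
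\[
w^\gr_{V,\alpha}(n(x)a(y)\kappa)=\psi(x)\,e_{\bk}(\kappa)\,V(y_\infty)\frac{\alpha_{\n_y}}{\sqrt{N\n_y}}\qquad(\kappa\in K_\infty K_0(\gr)),
\]
and by $0$ outside $\sB(\A)K_\infty K_0(\gr)$. This is well defined because $\psi$ is trivial on $y_f\widehat\cO$ when $\n_y$ is integral. The function is smooth, and it has compact support modulo $\sN(F)$. Hence
\[
P^\gr_{V,\alpha}(g)=\sum_{\gamma\in\sN(F)\backslash\sG(F)}w^\gr_{V,\alpha}(\gamma g)
\]
is smooth and compactly supported on $\sG(F)\backslash\sG(\A)$. We omit the superscript when $\gr=\q$.

Say that $(V,\alpha)$ has \emph{length} $X$ if $N\n\le X\prod_vy_v$ whenever $V(y)\alpha_\n\ne0$. Since $|y|=|y_\infty|\,N\gD/N\n_y$, we then have $|y|\ge1/X$ on the support of $w^\gr_{V,\alpha}$.

\begin{lemma}\label{unfold}
\emph{(i)} For $\varphi\in\mathcal H$, we have $\langle\varphi,P_{V,\alpha}\rangle=(W,V)\sum_\n\alpha_\n\lambda_\varphi(\n)$.

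\emph{(ii)} If $(V,\alpha)$ and $(V',\beta)$ have lengths $X$ and $Y$, with $XY<(N\gr)^2$, then
\[
\langle P^\gr_{V,\alpha},P^\gr_{V',\beta}\rangle_\gr=(V,V')\sum_\n\alpha_\n\beta_\n .
\]
This holds with any vector of even integers in place of $\bk$.
\end{lemma}

\begin{proof}
For (i), unfold and use (\ref{haar}) and (\ref{fourier}). For (ii), unfolding the second series gives
\[
\int_{\sN(F)\backslash\sG(\A)}\ \sum_{\gamma\in\sN(F)\backslash\sG(F)}w^\gr_{V,\alpha}(\gamma g)\,\overline{w^\gr_{V',\beta}(g)}\,d_\gr g .
\]
Suppose that a term is non-zero. Write $g=n(x)a(y)\kappa$ and $\gamma g=n(x')a(y')\kappa'$, so that $|yy'|\ge1/(XY)$. Then
\[
\gamma=n(x')\,a(y')\,\kappa''\,a(y)^{-1}n(-x),\qquad \kappa''\in K_\infty K_0(\gr).
\]
If $c(\cdot)$ denotes the lower left entry, this gives
\[
\frac{c(\gamma)^2}{\det\gamma}=\frac{1}{yy'}\cdot\frac{c(\kappa'')^2}{\det\kappa''}.
\]
If $c(\gamma)\ne0$, the left side has adelic norm $1$. Then $|yy'|\le(N\gr)^{-2}$, contrary to our hypothesis. So only the terms $\gamma=a(\eta)$ with $\eta\in F^\times$ remain. The integral of $\psi((\eta-1)x)$ over $F\backslash\A$ vanishes unless $\eta=1$, and by (\ref{haar}) the term $\eta=1$ has the stated value.
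\end{proof}

\subsection{The large sieve inequality}

Fix a smooth function $V_0\ge0$, not identically zero, supported in $[1,2]^d$.

\begin{lemma}\label{upper}
If $\alpha$ is supported on $N\n\le X$, then $\|P_{V_0,\alpha}\|^2\ll(1+X/Q)\|\alpha\|^2$.
\end{lemma}

\begin{proof}
Let $m\ge1$ be the least power of $2$ with $m^dQ>X$, and put $\gr=m\q$. The index $I=[K_0(\q):K_0(\gr)]$ satisfies $I\ll m^d\ll1+X/Q$. We have
\[
w^\q_{V_0,\alpha}(g)=\sum_{\kappa\in K_0(\q)/K_0(\gr)}w^\gr_{V_0,\alpha}(g\kappa).
\]
Indeed, both sides transform by $e_{\bk}$ under $K_\infty K_0(\q)$, both vanish outside $\sB(\A)K_\infty K_0(\q)$, and they agree on $\sB(\A)$. Thus $P_{V_0,\alpha}$ is a sum of $I$ right translates of $P^\gr_{V_0,\alpha}$. Since $X<N\gr$, Lemma~\ref{unfold}(ii) gives
\[
\|P_{V_0,\alpha}\|^2\le I^2\|P^\gr_{V_0,\alpha}\|_\q^2=I\,\|P^\gr_{V_0,\alpha}\|_\gr^2=I\,(V_0,V_0)\|\alpha\|^2,
\]
as required.
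\end{proof}

Theorem~\ref{th4}(a) follows from Lemma~\ref{upper}, Lemma~\ref{unfold}(i) and Bessel's inequality for the orthogonal system $(\varphi_\pi)$.

\subsection{The orthogonality relation}

Let $\delta$ and $\beta$ be as in Theorem~\ref{th4}(b), and put $Y=Q^{1-4d\delta}$ and $T=Q^{2\delta}$. Fix a smooth function $\chi:(0,\infty)\to[0,1]$ equal to $0$ on $(0,1]$ and to $1$ on $[2,\infty)$. Set
\[
V_T(y)=W(y)\prod_v\chi(Ty_v)\chi(T/y_v),\qquad P=P_{V_T,\beta}.
\]
The pair $(V_T,\beta)$ has length $YT^d=Q^{1-2d\delta}$. Let $\pr$ be the orthogonal projection onto the span of the newforms $\varphi_\pi$, $\pi\in\Fam$.

\begin{lemma}\label{near}
We have $\|P-\pr P\|\ll Q^{-\delta}\|\beta\|$.
\end{lemma}

\begin{proof}
\textbf{$\bullet$ The distance to $\mathcal H$.} Let $\mathcal L_v$ be the Maass lowering operator at the real place $v$ \cite[Ch.~2]{Bu}. It sends $P$ to the Poincar\'e series with $k_v$ replaced by $k_v-2$ and with $V_T$ replaced by
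\[
V_{T,v}=\big(y_v\partial_{y_v}+2\pi y_v-k_v/2\big)V_T .
\]
The operator in parentheses kills $W$. Hence $V_{T,v}$ is $O(W)$, and it vanishes unless $y_v\le2/T$ or $y_v\ge T/2$. As $k_v\ge2$, it follows that $(V_{T,v},V_{T,v})\ll1/T$. The pair $(V_{T,v},\beta)$ has length $YT^d<Q$, so Lemma~\ref{unfold}(ii) yields
\begin{equation}\label{dbar}
\|\mathcal L_vP\|^2\ll T^{-1}\|\beta\|^2 .
\end{equation}

A vector $\phi$ of weight $k_v$, in an irreducible unitary representation of $\sG(\R)$ with Casimir eigenvalue $\nu$, satisfies
\[
\|\mathcal L_v\phi\|^2=\Big(\nu+\frac{k_v}2\Big(\frac{k_v}2-1\Big)\Big)\|\phi\|^2 .
\]
Consider this factor on the spectrum of $L^2(\sG(F)\backslash\sG(\A))$. One-dimensional representations have no vector of weight $k_v$. The factor is at least $1/4$ on the continuous spectrum, and at least $2$ on a discrete series of lowest weight less than $k_v$. By the spectral gap, it is at least $3/16$ on a cuspidal representation whose component at $v$ is not a discrete series. The only case left is the discrete series of lowest weight $k_v$. Therefore
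\[
\operatorname{dist}(P,\mathcal H)^2\le\frac{16}3\sum_v\|\mathcal L_vP\|^2\ll Q^{-2\delta}\|\beta\|^2 .
\]

\textbf{$\bullet$ The old forms.} Let $\sigma$ have conductor $\cO$. Then $\|\varphi_\sigma\|^2=\|\varphi'_\sigma\|^2\asymp Q$. The average of $\varphi'_\sigma$ over $\sG(\widehat\cO)$ is, by the definition of the Hecke operator, $\lambda_\sigma(\q)\sqrt Q\,(Q+1)^{-1}\varphi_\sigma$. So $|\langle\varphi_\sigma,\varphi'_\sigma\rangle|\le\frac12\|\varphi_\sigma\|^2$ for large $Q$.

The Fourier coefficients of $\varphi'_\sigma$ are supported on multiples of $\q$, and $Y<Q$. Thus Lemma~\ref{unfold}(i) gives $\langle\varphi'_\sigma,P\rangle=0$. With the Ramanujan bound it also gives $\langle\varphi_\sigma,P\rangle\ll Y^{1/2+\epsilon}\|\beta\|$. The projection of $P$ on the plane attached to $\sigma$ therefore has norm $\ll Y^{1/2+\epsilon}Q^{-1/2}\|\beta\|\ll Q^{-\delta}\|\beta\|$. The number of $\sigma$ does not depend on $\q$.
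\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4}(b)]
The lengths of $(V_0,\alpha)$ and $(V_T,\beta)$ have product $Q^{2+\delta-2d\delta}<Q^2$. Moreover $V_T=W$ on the support of $V_0$. The two parts of Lemma~\ref{unfold} give
\[
\langle P_{V_0,\alpha},P\rangle=(V_0,W)\sum_\n\alpha_\n\beta_\n,\qquad
\langle P_{V_0,\alpha},\pr P\rangle=(V_0,W)\frac{(W,V_T)}{(W,W)}\sumh_\pi\alpha(\pi)\beta(\pi).
\]
By Lemmas~\ref{upper} and~\ref{near}, these two quantities differ by $O(Q^{\delta/2}Q^{-\delta}\|\alpha\|\|\beta\|)$. Finally, $(W,V_T)=(W,W)+O(1/T)$.
\end{proof}

By (\ref{agree}), the result can be restated in terms of the model.

\begin{corollary}\label{transfer}
For $A\in\cP(Q^{1+\delta})$ and $B\in\cP(Q^{1-4d\delta})$,
\[
\sumh_\pi A(\pi)B(\pi)=\E[AB]+O\big(Q^{-\delta/2}\|A\|\|B\|\big).
\]
In particular, $\sum^h_\pi\Phi(\pi)\to\E\Phi$ for every fixed polynomial $\Phi$, and hence for every fixed continuous $\Phi$.
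\end{corollary}

\section{The first and second moments}\label{s4}

We prove Proposition~\ref{moments}. The order of the moment is denoted by $r\in\{1,2\}$. Choose $\Delta\in(0,1)$ such that $H$ vanishes on $[\Delta,\infty)$, and $\delta>0$ such that $\Delta<1-4d\delta$.

Replacing $L(s,\pi_f)$ by $L(s,x)$ in (\ref{xi}) and (\ref{moll}) defines $\xi_x(s)$ for $\Re s>\ell/2$, as well as $\mu_x$ and a function $M$ on $\Omega$. The value of this function at $\pi$ is (\ref{moll}), since only primes of norm less than $Q$ occur in it.

\subsection{Reduction to the model}

Call a finite sum $\sum\alpha_\n U_\n$ \emph{tame} if it lies in $\cP(Q^{2})$ and $\alpha_\n\ll Q^\epsilon N\n^{-1/2}$ for every $\epsilon>0$. A tame sum has norm $\ll Q^\epsilon$. By (\ref{hecke}) and the divisor bound, any sum
\begin{equation}\label{tame}
\sum_{N(\n_1\n_2)\le Q^2}\frac{c(\n_1,\n_2)}{\sqrt{N(\n_1\n_2)}}\,U_{\n_1}U_{\n_2},\qquad c(\n_1,\n_2)\ll Q^\epsilon,
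\end{equation}
is tame.

We have $\mu_x(\ga\gb^2)=\mu(\ga)U_\ga(x)$ when $\ga\gb$ is squarefree, and $\mu_x$ vanishes on all other ideals. Hence $M$ is tame and lies in $\cP(Q^{\Delta/2})$, and $M^2$ is tame by (\ref{tame}). For large $Q$, it follows that
\begin{equation}\label{Mbounds}
\Phi M^r\in\cP(Q^{1-4d\delta}),\qquad\|\Phi M^r\|\ll Q^\epsilon,\qquad\sup_\Omega|\Phi M^r|\ll Q^{1/2}.
\end{equation}

Let $G$ be the Laplace transform of a real even smooth function of integral $1$ supported in $[-\delta/2,\delta/2]$. Then $G$ is even and entire, $G(0)=1$, and
\[
G(s)\ll_Be^{\delta|\Re s|/2}(1+|s|)^{-B}\qquad\text{for every }B .
\]
Put $c_1=1+\delta$ and $c_2=0$. For $\xi=\xi_\pi$ or $\xi=\xi_x$, define
\[
I_r(\xi)=r\int_{(\ell)}\xi^{(j)}(s)^r\,G(s)\,e^{c_rs}\,\frac{ds}s .
\]

\begin{lemma}\label{afe}
There is a tame $A_r\in\cP(Q^{1+\delta})$ such that, uniformly for $\pi\in\Fam$ and $x\in\Omega$,
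\[
\xi_\pi^{(j)}(0)^r=A_r(\pi)+O(1/Q),\qquad I_r(\xi_x)=A_r(x)+O(1/Q).
\]
\end{lemma}

\begin{proof}
Move the line in $I_r(\xi_\pi)$ to $\Re s=-\ell$ and use $\xi_\pi^{(j)}(-s)=\pm\xi_\pi^{(j)}(s)$. This gives
\[
\xi_\pi^{(j)}(0)^2=I_2(\xi_\pi),\qquad
\xi_\pi^{(j)}(0)=I_1(\xi_\pi)\pm\int_{(\ell)}\xi_\pi^{(j)}(s)G(s)e^{-(1+\delta)s}\frac{ds}s .
\]
On the line $\Re s=B\ell$, with $B\ge1$ fixed, we have $\xi_\pi^{(j)}(s)\ll e^{B\ell}$. So the last integral is $\ll e^{-\delta B\ell/2}$, which is $O(1/Q)$ for large $B$.

Expanding the Dirichlet series, we find
\[
I_r(\xi_x)=\sum_{\n_1,\dots,\n_r}\frac{c(\n_1,\dots,\n_r)}{\sqrt{N(\n_1\cdots\n_r)}}\prod_iU_{\n_i}(x),
\]
with the real coefficients
\[
c(\n_1,\dots,\n_r)=r\int_{(\ell)}\prod_i\frac{d^j}{ds^j}\Big(e^s\gamma(s/\ell)N\n_i^{-s/\ell}\Big)\,G(s)e^{c_rs}\frac{ds}s .
\]
The same formula holds for $I_r(\xi_\pi)$ with $\lambda_\pi$ in place of $U$. Put $X=N(\n_1\cdots\n_r)$. Integrating on $\Re s=1$ or on $\Re s=B\ell$ gives
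\[
c(\n_1,\dots,\n_r)\ll_B(1+\log X)^2\min\Big(1,\big(Q^{1+3\delta/4}/X\big)^B\Big).
\]
In both expansions, the terms with $X>Q^{1+\delta}$ therefore contribute $O(1/Q)$. Let $A_r$ be the sum of the other terms. It is tame by (\ref{tame}), and (\ref{agree}) identifies its value at $\pi$.
\end{proof}

Lemma~\ref{afe}, (\ref{Mbounds}) and Corollary~\ref{transfer} give
\begin{equation}\label{reduced}
\sumh_\pi\Phi(\pi)\big(\xi_\pi^{(j)}(0)M(\pi)\big)^r=\E\big[\Phi M^rI_r(\xi_x)\big]+o(1).
\end{equation}

\subsection{The Euler product}

For $\bs=(s_1,\dots,s_r)$ with $\Re s_i>\ell/2$, put $J_r(\bs)=\E\big[\Phi M^r\prod_i\xi_x(s_i)\big]$. When $r=2$, we write $\sigma=s_1+s_2$ and $p=s_1s_2$.

\begin{lemma}\label{ratio}
The function $J_r$ extends holomorphically to $\Re s_i>1/2$. It is polynomially bounded in vertical strips, uniformly in $Q$ when all $\Re s_i\le2$. As $Q\to\infty$, it converges locally uniformly to $\mathcal K_r(\bs)\,\E\Phi$, where
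\[
\mathcal K_1(s)=e^s\big(sH(0)-H'(0)\big),\qquad
\mathcal K_2(s_1,s_2)=\frac{e^\sigma}{\sigma}\int_0^\infty\big(H''-\sigma H'+pH\big)^2du .
\]
\end{lemma}

\begin{proof}
The transform $\widehat H(t)=\int H(u)e^{tu}du$ is entire and decays rapidly in vertical strips. By Laplace inversion,
\begin{equation}\label{Mint}
M(x)=\int_{(\ell)}\frac{2t\,\widehat H(t)}{L(\frac12+t/\ell,x)}\,dt .
\end{equation}
We are thus led to average a ratio of Euler products. For $\Re z_i,\Re w_i>1/2$, write
\begin{gather*}
\E\Big[\Phi\prod_{i=1}^r\frac{L(\frac12+z_i,x)}{L(\frac12+w_i,x)}\Big]=Z(z,w)\,C(z,w),\\
Z(z,w)=\frac{\prod_{i<i'}\zeta_F(1+z_i+z_{i'})\prod_{i\le i'}\zeta_F(1+w_i+w_{i'})}{\prod_{i,i'}\zeta_F(1+z_i+w_{i'})}.
\end{gather*}
By independence, the expectation factors over the primes that do not occur in $\Phi$. Since $\E x_\p=0$ and $\E x_\p^2=1$, the factor at such a prime is
\[
1+\sum_{i<i'}N\p^{-1-z_i-z_{i'}}+\sum_{i\le i'}N\p^{-1-w_i-w_{i'}}-\sum_{i,i'}N\p^{-1-z_i-w_{i'}}+O(N\p^{-3/2}),
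\]
uniformly for $\Re z_i,\Re w_i\ge0$. So $C$ extends to a bounded continuous function on this closed region, holomorphic in its interior.

There are $r^2$ zeta factors in the numerator of $Z$ and $r^2$ in the denominator. At $z=w=0$, each Euler factor of $Z$ is therefore $1$, as is each Euler factor of the ratio. Hence $C(0,0)=\E\Phi$.

Insert (\ref{Mint}) in $J_r$ and move the lines of integration to $\Re t_i=1$:
\begin{equation}\label{Jint}
J_r(\bs)=\prod_ie^{s_i}\gamma(s_i/\ell)\int_{(1)^r}(ZC)\Big(\frac{\bs}\ell,\frac{\bt}\ell\Big)\prod_i2t_i\widehat H(t_i)\,dt_i .
\end{equation}
This gives the continuation. Each zeta factor in (\ref{Jint}) has the form $\zeta_F(1+u/\ell)$ with $\Re u\ge1$, and we may divide all of them by $\ell$ without changing $Z$. We claim that
\[
\big(\ell^{-1}\zeta_F(1+u/\ell)\big)^{\pm1}\ll|u|^2\qquad(\Re u\ge1).
\]
If $|u|/\ell$ is less than a small constant, this follows from the pole at $1$. Otherwise $\ell\ll|u|$, and the Euler product gives $|\zeta_F(1+u/\ell)|^{\pm1}\le\zeta_F(1+1/\ell)\ll\ell$. This proves the claim, and with it the polynomial bounds.

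For fixed $u$, the quantity $\ell^{-1}\zeta_F(1+u/\ell)$ tends to $u^{-1}\res_{s=1}\zeta_F(s)$. The residues cancel in $Z$. By dominated convergence, $J_r(\bs)$ tends to $\E\Phi$ times
\[
e^s\int_{(1)}(s+t)\widehat H(t)\,dt\qquad\text{or}\qquad
\frac{e^\sigma}\sigma\int_{(1)^2}\frac{\prod_i(s_1+t_i)(s_2+t_i)\widehat H(t_i)}{t_1+t_2}\,dt_1dt_2,
\]
according as $r=1$ or $r=2$. The convergence is locally uniform by Vitali's theorem. Multiplication by $t$ corresponds to $-d/du$ under the transform, and $(t_1+t_2)^{-1}=\int_0^\infty e^{-(t_1+t_2)u}du$. So these expressions are $\mathcal K_1$ and $\mathcal K_2$.
\end{proof}

The expectation in (\ref{reduced}) equals
\[
r\int_{(\ell)}(\partial_1^j\cdots\partial_r^jJ_r)(s,\dots,s)\,G(s)e^{c_rs}\frac{ds}s .
\]
Move the line to $\Re s=1$ and let $Q\to\infty$, using Lemma~\ref{ratio} and Cauchy's formula for the derivatives. The limit is $\E\Phi$ times the same integral, on $\Re s=1$, with $\mathcal K_r$ in place of $J_r$. Its integrand is a Laurent polynomial in $s$ times $e^{(r+c_r)s}G(s)$, and $r+c_r\ge2>\delta/2$. We may therefore move the line to $-\infty$. The $r$-th moment thus tends to $\mathcal M_r\,\E\Phi$, where
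\begin{equation}\label{residue}
\mathcal M_r=r\,\res_{s=0}\Big((\partial_1^j\cdots\partial_r^j\mathcal K_r)(s,\dots,s)\,\frac{G(s)e^{c_rs}}s\Big).
\end{equation}

\subsection{The main terms}

Integration by parts gives $m_0=-H'(0)$ and $m_1=H(0)-H'(0)$.

\medskip\noindent$\bullet$ \textbf{The first moment.} Since $\mathcal K_1$ is entire, $\mathcal M_1=\mathcal K_1^{(j)}(0)=m_j$. This proves (\ref{mom1}).

\medskip\noindent$\bullet$ \textbf{The second moment.} As $G$ is even, we may replace $2\mathcal K_2(\bs)$ in (\ref{residue}) by $\mathcal K(\bs)=\mathcal K_2(\bs)+\mathcal K_2(-\bs)$. Expand the square in $\mathcal K_2$ and use
\[
-2\int_0^\infty(H''+pH)H'\,du=H'(0)^2+pH(0)^2 .
\]
We obtain
\[
\mathcal K(\bs)=\frac{2\sinh\sigma}\sigma\int_0^\infty\big((H''+pH)^2+\sigma^2H'^2\big)du+2\cosh\sigma\,\big(H'(0)^2+pH(0)^2\big).
\]
This function is entire, so $\mathcal M_2=\partial_1^j\partial_2^j\mathcal K(0,0)$. For $j=0$, this is $2\big(m_0^2+\int_0^1H''^2\big)$. For $j=1$, it is the coefficient of $s_1s_2$, namely
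\[
2\Big(\frac13\int_0^1H''^2+2\int_0^1(HH''+H'^2)+H'(0)^2+H(0)^2\Big)=2\Big(m_1^2+\frac13\int_0^1H''^2\Big),
\]
because $\int_0^1(HH''+H'^2)=-H(0)H'(0)$. This proves (\ref{mom2}).\hfill$\blacksquare$

\section{Conclusion for the harmonic average}\label{s5}

\begin{proof}[Proof of Theorem~\ref{th3}]
Suppose first that $\Phi$ is a polynomial, strictly positive on $\Omega$, and that $m_j\neq0$. The Cauchy--Schwarz inequality and Proposition~\ref{moments} give
\[
\liminf_{Q\to\infty}\ \sumh_\pi\Phi(\pi)\one_{\mathcal N_j}(\pi)\ \ge\ \frac{m_j^2}{2\big(m_j^2+\frac1{2j+1}\int_0^1H''^2\big)}\,\E\Phi .
\]
The restriction of $H''$ to $[0,1]$ can be any smooth function with compact support in $(0,1)$. Let it tend to $(1+u)^j$ in $L^2(0,1)$. Then $m_j$ and $\int_0^1H''^2$ both tend to $1$ if $j=0$, and to $7/3$ if $j=1$. The quotient tends to
\[
\frac1{2(1+1)}=\frac14\qquad\text{or}\qquad\frac{7/3}{2(7/3+1/3)}=\frac7{16}.
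\]
A continuous $\Phi\ge0$ is a uniform limit of positive polynomials, and $\sum^h_\pi1\to1$. The general case follows.
\end{proof}

\section{Passage to the natural average}\label{s6}

By (\ref{weight}) and (\ref{norm}), we have $D_\pi(1)>0$ and
\begin{equation}\label{natural}
\frac{|\mathcal N_j|}{|\Fam|}=\frac{\sum^h_\pi D_\pi(1)\one_{\mathcal N_j}(\pi)}{\sum^h_\pi D_\pi(1)} .
\end{equation}
An indicator function is bounded, so it is enough to approximate $D_\pi(1)$ in $L^1$. In this section, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the norms for the harmonic measure on $\Fam$, whose total mass tends to $1$.

\subsection{The symmetric square at $1$}

For $t\ge1$, put
\[
S(t)=S_\pi(t)=\sum_{N\n\le t}\frac{\lambda_\pi(\n^2)}{N\n}.
\]

\begin{proposition}\label{short}
For every fixed $y\ge1$,
\[
\limsup_{Q\to\infty}\|D_\pi(1)-S_\pi(y)\|_1\ll y^{-1/2},
\]
with an implied constant depending only on $F$ and $\bk$.
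\end{proposition}

The large sieve controls $S(t)$ for $t\le Q$, and the convexity bound shows that $D_\pi(1)$ is approximated by a sum of length $Q^{1+\delta}$. The recursion below bridges the gap between these two lengths.

\medskip
\begin{proof}
Let $\delta>0$ be small, and let $Q$ be large in terms of $\delta$. The implied constants in this proof do not depend on $\delta$.

\medskip\noindent$\bullet$ \textbf{Lengths up to $Q$.} Let $|c_\n|\le1$ be real and independent of $\pi$. For $Z\ge1$, Theorem~\ref{th4}(a) with $X=4Z^2$ gives
\begin{equation}\label{block}
\Big\|\sum_{Z<N\n\le2Z}c_\n\frac{\lambda_\pi(\n^2)}{N\n}\Big\|_2\ll Z^{-1/2}+(Z/Q)^{1/2}.
\end{equation}
Put $S_0=S(\sqrt Q)$ and $R(t)=S(t)-S_0$. Summing (\ref{block}) over dyadic blocks, we find
\begin{equation}\label{easy}
\|S_0\|_2\ll1,\qquad\|R(t)\|_1\ll t^{-1/2}+(t/Q)^{1/2}\quad(1\le t\le Q).
\end{equation}

\medskip\noindent$\bullet$ \textbf{Lengths between $Q$ and $Q^{1+\delta}$.} Let $\mathcal B$ be the maximum of $\|R(t)\|_1$ for $Q\le t\le Q^{1+\delta}$. We show that $\mathcal B\ll\delta$.

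Write $-D_\pi'/D_\pi(s)=\sum_\ga b_\pi(\ga)N\ga^{-s}$. The Euler factor of $D_\pi$ at $\p\ne\q$ is
\[
\frac{1+N\p^{-s}}{(1-e^{2i\theta}N\p^{-s})(1-e^{-2i\theta}N\p^{-s})},\qquad\lambda_\pi(\p)=2\cos\theta,
\]
and at $\q$ it is $(1-Q^{-1-s})^{-1}$. Hence $|b_\pi|\le3\Lambda_F$ and $b_\pi(\p)=\lambda_\pi(\p^2)\log N\p$. Partial summation and the identity $-D_\pi'=(-D_\pi'/D_\pi)D_\pi$ give
\[
S(t)\log t-\int_1^tS(u)\frac{du}u=\sum_{N\n\le t}\frac{\lambda_\pi(\n^2)\log N\n}{N\n}=\sum_{N\ga\le t}\frac{b_\pi(\ga)}{N\ga}\,S\Big(\frac t{N\ga}\Big).
\]
Substituting $S=S_0+R$, we obtain
\begin{equation}\label{recursion}
R(t)\log t=\int_1^tR(u)\frac{du}u+\sum_{N\ga\le t}\frac{b_\pi(\ga)}{N\ga}\,R\Big(\frac t{N\ga}\Big)+S_0\sum_{N\ga\le t}\frac{b_\pi(\ga)}{N\ga}.
\end{equation}

Let $Q\le t\le Q^{1+\delta}$. In the first two terms on the right, split the argument of $R$ into dyadic ranges. By (\ref{cheb}), each range has total weight $O(1)$. By (\ref{easy}), the ranges below $Q$ together contribute $O(1)$ to the $L^1$-norm. There are $O(\delta\log Q)$ ranges above $Q$, and each contributes $O(\mathcal B)$.

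Now consider the last sum in (\ref{recursion}). The proper prime powers contribute $O(1)$. The primes of norm greater than $Q^{1-\delta}$ contribute $O(\delta\log Q)$, by (\ref{cheb}). The other primes are handled by (\ref{block}), with $c_\p=\log N\p/\log2Z$ and $c_\n=0$ for non-prime $\n$. Their contribution has $L^2$-norm
\[
\ll\sum_{\substack{Z\le Q^{1-\delta}\\ Z=1,2,4,\dots}}\log(2Z)\big(Z^{-1/2}+(Z/Q)^{1/2}\big)\ll1 .
\]
By Cauchy--Schwarz and (\ref{easy}), the last term of (\ref{recursion}) has $L^1$-norm $O(\delta\log Q)$.

Altogether, $\mathcal B\log Q\ll(1+\mathcal B)\,\delta\log Q$. Since $\mathcal B$ is finite and $\delta$ is small, we conclude that $\mathcal B\ll\delta$.

\medskip\noindent$\bullet$ \textbf{The value at $1$.} Fix a smooth $\phi\ge0$ of integral $1$ supported in $[1/2,1]$. Put $\widetilde\phi(s)=\int\phi(u)u^sdu$ and $X=Q^{1+\delta}$. Then
\[
\int\phi(u)S(uX)\,du=\int_{(1)}D_\pi(1+s)\widetilde\phi(s)X^s\frac{ds}s=D_\pi(1)+o(1)
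\]
uniformly in $\pi$. To see this, move the line to $\Re s=-1/4$, where (\ref{convex}) bounds the integral by a constant depending on $\epsilon$ times $Q^{\epsilon-\delta/4}$. Therefore
\[
\|D_\pi(1)-S(y)\|_1\le\mathcal B+\|R(y)\|_1+o(1)\ll\delta+y^{-1/2}+o(1).
\]
Let $Q\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{End of the proof of Theorems \ref{th1} and \ref{th2}}

Fix $y\ge1$ and put
\[
\Phi_y=\Big|\sum_{N\n\le y}\frac{U_{\n^2}}{N\n}\Big| .
\]
This is a non-negative continuous function of finitely many coordinates. The sum inside has mean $1$, so $\E\Phi_y\ge1$. For $Q>y$ we have $\Phi_y(\pi)=|S_\pi(y)|$. Since $D_\pi(1)>0$, it follows that
\[
|D_\pi(1)-\Phi_y(\pi)|\le|D_\pi(1)-S_\pi(y)| .
\]
By Proposition~\ref{short}, we may replace $D_\pi(1)$ by $\Phi_y(\pi)$ in both sums of (\ref{natural}), with an error $O(y^{-1/2})+o(1)$ in each. Apply Theorem~\ref{th3} to the numerator and Corollary~\ref{transfer} to the denominator. For large $y$, this gives
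\[
\liminf_{Q\to\infty}\frac{|\mathcal N_j|}{|\Fam|}\ \ge\ \frac{\varrho_j\,\E\Phi_y-O(y^{-1/2})}{\E\Phi_y+O(y^{-1/2})}=\varrho_j-O(y^{-1/2}).
\]
Letting $y\to\infty$ proves Theorem~\ref{th1} when $j=0$ and Theorem~\ref{th2} when $j=1$.\hfill$\blacksquare$

\end{document}
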